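\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Collision of Plane Waves in Einstein--Maxwell Theory with a
Cosmological Constant: The General Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collisions of plane waves which leave behind a cosmological constant $\Lambda$
are known for special profiles, with aligned polarizations and with $\Lambda$
tuned to the wave amplitudes. We prove that a unique post--collision
space--time exists for arbitrary gravitational and electromagnetic profiles,
arbitrary polarizations and arbitrary $\Lambda$. We then find universal
thresholds for its fate in terms of $\lambda=\Lambda u_*v_*$, where $u_*,v_*$
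are the focal lengths of the incoming waves. If $\lambda\le10^{-2}$ the
transverse area collapses to zero before either focal length is reached. If
$\lambda\ge10^{3}$ no such collapse occurs, and the space--time expands to a
space--like infinity where it is asymptotically de Sitter.
\end{abstract}
\thispagestyle{empty}
\newpage

\section{Introduction}

Khan and Penrose \cite{KP}, Szekeres \cite{S} and Bell and Szekeres \cite{BS}
found that colliding plane waves focus each other until the transverse area
vanishes (see also \cite{T}, \cite{G}). Barrab\`es and Hogan introduced
collisions in which a cosmological constant $\Lambda$ is present in the
post--collision region only. They gave explicit solutions for gravitational
shock waves (\cite{BH11}, \cite{BH14}), for combined gravitational and
electromagnetic shock waves with parameters $a,b$ and $\Lambda=2ab$
\cite{BH13}, and for impulsive gravitational waves \cite{BH15}. A wider family
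of combined shock waves, subject to an algebraic relation between the
amplitudes, appears in \cite{BH11} and \cite{HMG}. The problem without that
relation is left open in \cite{BH11}, and a cross--polarized ansatz tried in
\cite{HMG} gave no cosmological constant. In each of the known solutions just
listed the post--collision space--time is locally symmetric and $\Lambda$ is
fixed by the amplitudes. The related problem of collisions within de Sitter
space--time has been studied numerically \cite{FHS}.

We consider here any two homogeneous, plane Einstein--Maxwell waves, with
fronts $u=0$ and $v=0$. They are smooth behind their fronts and may have shock
or impulsive parts on them. Their transverse areas vanish at focal lengths
$u=u_*$ and $v=v_*$. As in \cite{BH13} these limit the coordinate ranges, and
we put
\begin{equation}\label{box}
\B=\{0\le u<u_*,\ 0\le v<v_*\}\ ,\qquad \lambda=\Lambda\,u_*v_*\ .
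\end{equation}
The number $\lambda$ is dimensionless and boost invariant. For all profiles and
polarizations we show the following.

(I) For every real $\Lambda$ there is a unique maximal post--collision solution
of the form (\ref{ds}) below. Its domain $\D\subset\B$ contains both fronts. It
joins on to the incoming waves across two light--like shells, whose energy
densities are given explicitly by (\ref{shell}) and have the sign of
$-\Lambda$.

(II) Exactly one of three outcomes occurs. The first is $\D=\B$. The second is
\emph{collapse}: the transverse area is bounded, and tends to zero along some
sequence converging to a point of $\B$. The third is \emph{de Sitter
expansion}: the boundary of $\D$ in $\B$ is a non--empty space--like curve at
which the area becomes infinite, causal geodesics running into it are future
complete, and the curvature tends there to that of de Sitter space--time.

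(III) If $\lambda\le10^{-2}$ the outcome is collapse. If $\Lambda<0$ every
observer in the post--collision region reaches zero area within a proper time
$\pi/\sqrt{3|\Lambda|}$, and this bound is sharp.

(IV) If $\lambda\ge10^{3}$ the outcome is de Sitter expansion.

The general solution is not obtained in closed form, and the constants
$10^{-2}$ and $10^3$ are not claimed to be optimal. The characteristic
formulation is that of \cite{S}, used with $\Lambda\ne0$ for collinear vacuum
waves in \cite{BH15}. From the study of gravitational collapse we borrow a
monotone mass function \cite{C} and the idea of continuing a solution by means
of its finite space--time volume (\cite{DR}, \cite{K}). Approach to de Sitter
space--time has been proved for other symmetric systems in \cite{AR} and
\cite{CNO}, in settings where expansion is part of the hypotheses. Here the
data are contracting on both fronts and the expansion has to be derived.

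\section{Post--Collision Space--Time}

For $u\ge0$, $v\ge0$ we take the line element and Maxwell field to be
\begin{equation}\label{ds}
ds^2=-2\,\Omega\,du\,dv+r^2\gamma_{ij}\,dx^idx^j\ ,\qquad F=d(A_i\,dx^i)\ ,
\end{equation}
with $i,j=1,2$. The functions $\Omega>0$ and $r>0$, the positive definite
symmetric matrix $\gamma$ with $\det\gamma=1$, and the column vector $A$ depend
on $u,v$ only. Subscripts $u,v$ denote partial derivatives. We write $\rho=r^2$
for the transverse area, $\ell=\ln r$, and
\begin{gather}
|\gamma_u|^2=\tfrac12\tr(\gamma^{-1}\gamma_u\gamma^{-1}\gamma_u)\ ,\qquad
w=\tfrac12\tr(\gamma^{-1}\gamma_u\gamma^{-1}\gamma_v)\ ,\nonumber\\
p^2=\rho|\gamma_u|^2+4A_u^T\gamma^{-1}A_u\ ,\qquad
q^2=\rho|\gamma_v|^2+4A_v^T\gamma^{-1}A_v\ ,\\
H=A_uA_v^T+A_vA_u^T-(A_u^T\gamma^{-1}A_v)\,\gamma\ ,\nonumber
\end{gather}
with $p,q\ge0$. The eigenvalues of $\gamma^{-1}\gamma_u$ are $\pm|\gamma_u|$,
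and the Cauchy--Schwarz inequality gives $|w|\le pq/\rho$.

With $\mathsf g=\rho\gamma$ the non--zero Ricci tensor components are, up to
interchange of $u$ and $v$,
\begin{align}
(R^i{}_j)&=\frac{(\rho\,\mathsf g^{-1}\mathsf g_u)_v+
(\rho\,\mathsf g^{-1}\mathsf g_v)_u}{2\Omega\rho}\ ,\qquad
R_{uu}=-\frac{2\Omega}{r}\Big(\frac{r_u}{\Omega}\Big)_u
-\frac12|\gamma_u|^2\ ,\nonumber\\
R_{uv}&=-(\ln\Omega)_{uv}-2\ell_{uv}-2\ell_u\ell_v-\tfrac12w\ .
\end{align}
The tensor $E_{ab}=F_{ac}F_b{}^c-\frac14g_{ab}F_{cd}F^{cd}$ has
$E_{ij}=-H_{ij}/\Omega$, $E_{uv}=E_{ui}=0$ and
$E_{uu}=A_u^T\gamma^{-1}A_u/\rho$. Our signature is opposite to that of
\cite{BH13} but $\Lambda$ has the same meaning. The field equations
$R_{ab}=\Lambda g_{ab}+2E_{ab}$ and $d\,{}^*F=0$ become the evolution equations
\begin{align}
\rho_{uv}&=\Lambda\Omega\rho\ ,\label{e1}\\
(\ln r\Omega)_{uv}&=\tfrac12(\Lambda\Omega-w)\ ,\label{e2}\\
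\gamma_{uv}+\ell_v\gamma_u+\ell_u\gamma_v&=
\tfrac12(\gamma_u\gamma^{-1}\gamma_v+\gamma_v\gamma^{-1}\gamma_u)-2H/\rho\ ,
\label{e3}\\
A_{uv}&=\tfrac12(\gamma_v\gamma^{-1}A_u+\gamma_u\gamma^{-1}A_v)\ ,\label{e4}
\end{align}
together with the constraints
\begin{equation}\label{ray}
\Big(\frac{r_u}{\Omega}\Big)_u=-\frac{p^2}{4r\Omega}\ ,\qquad
\Big(\frac{r_v}{\Omega}\Big)_v=-\frac{q^2}{4r\Omega}\ .
\end{equation}
By (\ref{ray}), $r$ is a concave function of the affine parameter on each
coordinate line. With $T=A_u^T\gamma^{-1}\gamma_u\gamma^{-1}A_v$, equations
(\ref{e3}) and (\ref{e4}) give $(\rho|\gamma_u|^2)_v=-\rho_uw-4T$ and
$(A_u^T\gamma^{-1}A_u)_v=T$. The exchange between the gravitational and
electromagnetic waves therefore cancels in $p^2$, and likewise in $q^2$:
\begin{equation}\label{en}
(p^2)_v=-\rho_uw\ ,\qquad (q^2)_u=-\rho_vw\ .
\end{equation}

The first incoming wave supplies the data $\Omega=1$, $r_1(u)$, $\gamma_1(u)$,
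$A_1(u)$ on $v=0$. They are smooth on $[0,u_*)$ and satisfy
\begin{equation}\label{data}
r_1''=-\frac{p_1^2}{4r_1}\ ,\qquad r_1(0)=1\ ,\quad r_1'(0)=0\ ,\quad
\gamma_1(0)=\mathbf 1\ ,\quad A_1(0)=0\ ,
\end{equation}
where $p_1(u)=p(u,0)$, and $r_1\to0$ as $u\to u_*<\infty$. The condition
$r_1'(0)=0$ says that there is no incoming shell of matter. Concavity gives
$1-u/u_*\le r_1\le1$. The second wave supplies similar data $r_2,\gamma_2,A_2$
on $u=0$, with $q_2(v)=q(0,v)$. We put $\rho_1=r_1^2$, $\rho_2=r_2^2$,
$I_1(u)=\int_0^u\rho_1$ and $I_2(v)=\int_0^v\rho_2$, and we denote the rectangle
$[0,U]\times[0,V]$ by $\R(U,V)$.

Equation (\ref{e3}) preserves $\det\gamma=1$, since $\tr(\gamma^{-1}H)=0$. In
terms of $f=(\ell,\ln\Omega,\gamma,A)$ the system (\ref{e1})--(\ref{e4}) has
the form $f_{uv}=\mathcal F_0(f)+\mathcal F_1(f)(f_u,f_v)$, with $\mathcal F_1$
bilinear. The classical method of successive approximations (\cite{CH},
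Chapter V) shows that smooth data on two intersecting characteristics determine
a unique smooth solution on a square, whose size depends only on bounds for $f$
and its first derivatives on the data segments. A solution can thus be
continued as long as $f,f_u,f_v$ remain bounded.

On a strip $\R(U,\epsilon)$, Gronwall's inequality in $u$ bounds $f_v$, and
hence $f_{uv}$, as long as $f$ and $f_u$ stay near their values on $v=0$. They
then change by only $O(\epsilon)$. The solution therefore exists on a thin
strip along any compact data segment, and similarly along the future sides of
any rectangle on which it is already known. Let $\D$ be the union of all
rectangles $\R(U,V)\subset\B$ carrying a smooth solution. Then $\D$ is open in
$\B$, contains both fronts and carries a unique solution.

The first constraint in (\ref{ray}) is the vanishing of
\begin{equation}\label{C}
\mathcal C=\rho_{uu}-\rho_u(\ln r\Omega)_u+\tfrac12p^2
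=-\rho\,(R_{uu}-2E_{uu})\ .
\end{equation}
By (\ref{e1}), (\ref{e2}) and (\ref{en}),
$\mathcal C_v=\Lambda\Omega\rho\,\ell_u-\frac12\rho_u(\Lambda\Omega-w)
-\frac12\rho_uw=0$. Since $\mathcal C=0$ on $v=0$ it vanishes throughout $\D$.
The same holds for the second constraint, so all of the field equations are
satisfied on $\D$.

To find where $\D$ ends, integrate (\ref{e1}):
\begin{equation}\label{N}
\rho=\rho_1(u)+\rho_2(v)-1+N\ ,\qquad
N(u,v)=\Lambda\iint_{\R(u,v)}\Omega\rho\ .
\end{equation}
In particular
\begin{equation}\label{front}
\rho_u(0,v)=\Lambda I_2(v)\ ,\qquad \rho_v(u,0)=\Lambda I_1(u)\ .
\end{equation}
From (\ref{en}) we have $|(p^2)_v|\le2|\ell_u|pq$ and
$|(q^2)_u|\le2|\ell_v|pq$, so that
\begin{equation}\label{pq}
p(u,v)\le p(u,v_0)+\int_{v_0}^v|\ell_u|\,q\,dv'\ ,\qquad
q(u,v)\le q(u_0,v)+\int_{u_0}^u|\ell_v|\,p\,du'
\end{equation}
for $v_0\le v$ and $u_0\le u$.

Suppose that $\rho\ge\rho_0>0$ on $\R(U,V)\subset\D$. On this rectangle
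$|\ell_u|\le k_1(u)=(|\rho_1'(u)|+|N_u(u,V)|)/(2\rho_0)$, and similarly
$|\ell_v|\le k_2(v)$. The integrals of $k_1$ and $k_2$ are
\begin{equation}\label{K}
K_1=\frac{1-\rho_1(U)+|N(U,V)|}{2\rho_0}\ ,\qquad
K_2=\frac{1-\rho_2(V)+|N(U,V)|}{2\rho_0}\ .
\end{equation}
Put $P=\int_0^Up_1$, $Q=\int_0^Vq_2$, $X=\int_0^up\,du'$ and
$Y=\int_0^vq\,dv'$. Then (\ref{pq}) gives
\begin{equation}\label{XY}
p\le p_1+k_1Y\ ,\qquad q\le q_2+k_2X\ .
\end{equation}
Hence $X\le P+\int_0^uk_1Y\,du'$ and $Y\le Q+\int_0^vk_2X\,dv'$. Comparison
with the function $(P+Q)\exp(\int_0^uk_1+\int_0^vk_2)$, which satisfies the
reversed inequalities, yields $X,Y\le(P+Q)e^{K_1+K_2}$. This bounds
\begin{equation}\label{J0}
J\equiv\iint_{\R(U,V)}|w|\le\rho_0^{-1}(P+K_1\max Y)(Q+K_2\max X)\ .
\end{equation}
If $K_1K_2<1$ we can instead solve the inequalities $\max X\le P+K_1\max Y$ and
$\max Y\le Q+K_2\max X$, with the result
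\begin{equation}\label{J}
J\le\frac{(P+K_1Q)(Q+K_2P)}{\rho_0\,(1-K_1K_2)^2}\ .
\end{equation}
Integrating (\ref{e2}) we have, at each point of the rectangle,
\begin{equation}\label{Om}
\Big|\ln\frac{r\Omega}{r_1r_2}\Big|\le\frac J2+\frac{|N|}{2\rho_0}\ ,
\qquad\text{and}\qquad
r\Omega\ge r_1r_2\,e^{-J/2}\quad\text{if }\Lambda\ge0\ .
\end{equation}

These estimates give the following \emph{continuation principle: if
$(U,V)\in\B$, if $[0,U)\times[0,V)\subset\D$, and if $\rho$ lies between two
positive constants on that set, then $(U,V)\in\D$.} Indeed $N$, $K_1$, $K_2$,
$X$, $Y$ and $J$ are then bounded uniformly over all smaller rectangles. Next
(\ref{Om}) bounds $\ln\Omega$, (\ref{N}) bounds $\rho_u,\rho_v,k_1,k_2$, and
(\ref{XY}) bounds $p,q$. This controls $\gamma$, $\gamma^{-1}$, $A$ and their
first derivatives, and (\ref{e2}) then bounds the first derivatives of
$\ln\Omega$. Thus $f,f_u,f_v$ are bounded, as required.

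We call a point of $\B\setminus\D$ which is a limit of points of $\D$ an
\emph{end point}. End points exist unless $\D=\B$. By the continuation
principle, \emph{if $\D\ne\B$ and $\rho$ is bounded above then the outcome is
collapse.}

We shall also use the mass function
\begin{equation}\label{m}
m=\frac{r\,r_ur_v}{\Omega}-\frac{\Lambda r^3}{6}\ ,\qquad
m_u=-\frac{r_vp^2}{4\Omega}\ ,\qquad m_v=-\frac{r_uq^2}{4\Omega}\ ,
\end{equation}
whose derivatives follow from (\ref{e1}) and (\ref{ray}), and the function
\begin{equation}\label{Gdef}
G(x)=\frac{x-1}{\sqrt{x^2+x+1}}
\exp\Big(-\sqrt3\,\arctan\frac{\sqrt3}{2x+1}\Big)\ ,\qquad
G'=\frac{3x\,G}{x^3-1}\ .
\end{equation}
It is increasing for $x>0$, with $G(1)=0$ and $G(\infty)=1$. On a rectangle on
whose sides both profiles vanish, the solution is
\begin{equation}\label{free}
G(r)=\tfrac12G'(1)\,\Lambda uv\ ,\qquad \Omega=G'(1)/G'(r)\ ,\qquad
\gamma=\mathbf 1\ ,\quad A=0\ .
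\end{equation}
To check this for $\Lambda\ne0$, note that $r_u/\Omega=\Lambda v/2$,
$r_v/\Omega=\Lambda u/2$ and $\rho_v=2(r^3-1)/(3v)$. These give (\ref{ray}) and
(\ref{e1}), and $\mathcal C_v=0$ then gives (\ref{e2}). This is the plane
symmetric Kottler space--time with $m=-\Lambda/6$.

\section{Collapse for Small Cosmological Constant}

If $\Lambda\le0$ then (\ref{N}) gives $\rho\le\rho_1+\rho_2-1$, and the right
hand side is negative near $(u_*,v_*)$. Thus $\D\ne\B$ and the outcome is
collapse.

Let $\Lambda<0$. Then $r_u,r_v\le0$ by (\ref{N}). Along a future--inextendible
causal curve in the post--collision region, $(u,v)$ tends either to an end
point or to one of the edges $u=u_*$, $v=v_*$. In the first case $r\to0$ by
monotonicity and the continuation principle. In the second case $r\to0$ because
$\rho\le\min(\rho_1,\rho_2)$. By (\ref{m}) we have $m\ge m(0,0)=|\Lambda|/6$.
On a time--like curve parametrized by proper time $2\Omega\dot u\dot v\ge1$,
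and so
\begin{equation}
\dot r^2\ge4r_ur_v\dot u\dot v\ge\frac{2r_ur_v}{\Omega}
\ge\frac{|\Lambda|}{3}\Big(\frac1r-r^2\Big)\ .
\end{equation}
The length of the curve is therefore at most
\begin{equation}
\sqrt{\frac3{|\Lambda|}}\int_0^1\sqrt{\frac{r}{1-r^3}}\,dr
=\frac{\pi}{\sqrt{3|\Lambda|}}\ .
\end{equation}
Equality holds on the curves $u=v$, $x^i=\text{constant}$ of (\ref{free}),
which reach $r=0$ at finite $u$. The bound is thus attained by waves whose
profiles vanish on sufficiently long initial intervals.

Now let $0<\lambda\le10^{-2}$. The equations keep their form when $u,v,\Lambda$
are replaced by $u/u_*,v/v_*,\lambda$. For the rest of this section and in the
next we therefore take $u_*=v_*=1$ and $\Lambda=\lambda$. We shall prove that
the volume $\iint_\D\Omega\rho$ is less than $50$, whatever the incoming waves.

Fix $U,V$ by $r_1(U)=r_2(V)=7/8$ and introduce the weights
\begin{equation}
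W_1(u)=1-8r_1'(u)\ge1\ ,\qquad W_2(v)=1-8r_2'(v)\ge1\ .
\end{equation}
We have $\int_0^UW_1=U+1\le2$, and $p_1^2\le W_1'/2$ by (\ref{data}). For
$u\le U$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{PW}
\Big(\int_0^up_1\Big)^2\le\frac12\int_0^u\frac{W_1'}{W_1}\int_0^uW_1
\le\ln W_1(u)\ .
\end{equation}
Concavity gives $-r_1'(U)\ge1/8$, so $W_1(U)\le-16r_1'(U)$ and
\begin{equation}\label{slope}
-\rho_1'(U)\ge\tfrac18\,r_1(U)W_1(U)\ .
\end{equation}
The same statements hold for the second wave.

Let $(u,v)\in\R(U,V)\cap\D$ be a point with $N\le3/64$. On $\R(u,v)$ we have
$17/32\le\rho\le67/64$, so (\ref{K}) gives $K_1,K_2\le K=9/34$ for this
rectangle. Since $(P+KQ)(Q+KP)\le\frac12(1+K)^2(P^2+Q^2)$, we find from
(\ref{J}) and (\ref{PW}) that
\begin{equation}
J\le\frac{16}{17}\Big(\frac{34}{25}\Big)^2\ln(W_1W_2)\le2\ln(W_1W_2)\ .
\end{equation}
As $e^{3/68}<1.05$, it follows from (\ref{Om}) that at every such point
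\begin{equation}\label{up}
r\Omega\le1.05\,r_1r_2W_1W_2\ ,\qquad \rho\,\Omega\le1.1\,r_1r_2W_1W_2\ .
\end{equation}
Integration gives $N\le4.4\lambda<3/64$. By continuity $N$ never reaches $3/64$
on $\R(U,V)\cap\D$, and by the continuation principle $\R(U,V)\subset\D$. This
rectangle contributes at most $4.4$ to the volume.

Next consider the strip $u\ge U$, $v\le V$. From (\ref{up}) we have
$N_u\le2.2\lambda\,r_1W_1$ on $\R(U,V)$. Together with (\ref{slope}) and
(\ref{up}) this gives
\begin{equation}\label{side}
-\rho_u\ge\frac{r_1W_1}{10}\ ,\qquad -\frac{r_u}{\Omega}\ge\frac1{21W_2}
\qquad\text{on }u=U,\ v\le V\ .
\end{equation}
By (\ref{ray}) the second inequality persists for $u>U$. Hence, within $\D$,
\begin{equation}
\int_U^u\Omega\rho\,du'\le-21W_2\int_U^ur^2r_u\,du'\le7W_2\ ,
\end{equation}
because $\rho(U,v)\le52/64<1$. The strip contributes at most $14$, and so does
the strip $v\ge V$, $u\le U$.

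There remains the quadrant $u\ge U$, $v\ge V$. At its corner $\rho\le37/64$, so
$r^3<0.44$ and $r^5<0.255$. By (\ref{up}), (\ref{side}) and the counterpart of
(\ref{side}) on $v=V$,
\begin{equation}
m(U,V)=\frac{\rho_u\rho_v}{4r\Omega}-\frac{\lambda r^3}6
\ge\frac1{420}-\frac{0.44}{600}>\frac1{700}\ .
\end{equation}
On the line $u=U$, $v\ge V$ we have $r_v<0$ by (\ref{ray}). Along it $m$ is
non--decreasing while $r_u<0$, and $r_u$ cannot vanish while $m>0$. Thus
$r_u<0$ and $m>1/700$ on the whole of this line in $\D$, and there
$-r_u/\Omega\ge1/(700\,r|r_v|)$. Using (\ref{ray}) as before,
\begin{equation}
\int_U^u\Omega\rho\,du'\le\frac{700}{3}\,\big(r^4|r_v|\big)(U,v)\ .
\end{equation}
The quadrant therefore contributes at most $700\,r(U,V)^5/15<12$.

The total volume is less than $4.4+14+14+12<50$, so $N<1/2$ on $\D$. By
(\ref{N}), $\rho$ is bounded and $\D$ contains no point with
$\rho_1+\rho_2\le1/2$. The outcome is collapse, and (III) is proved.

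\section{Expansion for Large Cosmological Constant}

We first derive a criterion for the area to become infinite. Let $\Lambda>0$.
By (\ref{ray}) and (\ref{front}), $r_u/\Omega\le\Lambda I_2/(2r_2)$ throughout
$\D$. For $v>0$ we use this to eliminate $\Lambda\Omega$ from (\ref{e1}):
\begin{equation}
\rho_{uv}\ge\frac{2r_2}{I_2}\,r^2r_u\ ,\qquad\text{and hence}\qquad
\rho_v\ge\rho_2'+\frac{2r_2}{3I_2}\,(r^3-r_2^3)\ .
\end{equation}
In terms of $\xi=r/r_2$ this reads
\begin{equation}
2\xi\xi_v\ge(1-\xi^2)\frac{\rho_2'}{\rho_2}+\frac{2\rho_2}{3I_2}(\xi^3-1)\ .
\end{equation}
The first term on the right is non--negative when $\xi>1$. Comparing with
(\ref{Gdef}) we see that if $\xi(u_0,v_0)>1$ then
\begin{equation}\label{mono}
\frac{G(\xi(u_0,v))}{I_2(v)}\quad\text{is non--decreasing for }v\ge v_0\ .
\end{equation}
For the solution (\ref{free}) this quantity is constant. Now suppose that at
some point of $\D$
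\begin{equation}\label{crit}
G(\xi(u_0,v_0))>I_2(v_0)/I_2(v_*)\ .
\end{equation}
Since $G<1$, the line $u=u_0$ must leave $\D$ at some $\bar v<v_*$. For
$v_0\le v<\bar v$ we have $r(u_0,v)>r_2(v)$, so concavity gives
$r(u,v)\ge r_2(v)\ge r_2(\bar v)>0$ for $u\le u_0$. Thus $\rho$ is bounded away
from zero on $[0,u_0]\times[0,\bar v)$. By the continuation principle
\emph{(\ref{crit}) implies that $\D\ne\B$ and that $\rho$ is unbounded.}

It remains to produce such a point when $\lambda\ge10^3$. Take $U=1/8$ and
$V=1/100$. Integrating (\ref{data}) twice, with $0<r_1\le1$, gives
$\int_0^1(1-u)\,p_1^2\,du\le4$. By the Cauchy--Schwarz inequality, applied to
each wave,
\begin{equation}
P\le2\sqrt{\ln(8/7)}<0.74\ ,\qquad Q\le2\sqrt{\ln(100/99)}<0.21\ .
\end{equation}
On $\R(U,V)\cap\D$ we have $r_1\ge7/8$, $r_2\ge0.99$ and therefore $\rho>0.74$.
Suppose that $N<0.55$ throughout this set. Then $\R(U,V)\subset\D$ by the
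continuation principle, and (\ref{K}) gives $K_1<0.54$ and $K_2<0.39$. Hence
(\ref{J}) gives $J<0.93<1$, and by (\ref{Om})
\begin{equation}
\Omega\rho\ge\sqrt{0.74}\times\tfrac78\times0.99\times e^{-1/2}>0.45
\end{equation}
on the rectangle. But then $N(U,V)\ge0.45\,\lambda/800>0.55$, which is a
contradiction.

There is thus a point $(u_0,v_0)\in\R(U,V)\cap\D$ with $N\ge0.55$. At this
point $\rho-\rho_2\ge0.55-15/64>15/49$, so $\xi>8/7$ and
\begin{equation}
G(\xi)>G(8/7)>\tfrac1{13}\,e^{-\pi/(2\sqrt3)}>0.031\ .
\end{equation}
On the other hand $I_2(v_0)\le1/100$ and $I_2(1)\ge\int_0^1(1-v)^2dv=1/3$, so
the right hand side of (\ref{crit}) is at most $0.03$. We conclude that
$\D\ne\B$ and $\rho$ is unbounded whenever $\lambda\ge10^3$.

\section{Approach to de Sitter Space--Time}

If $\D\ne\B$ and $\rho$ is bounded, the outcome is collapse. Both (II) and (IV)
therefore follow once we show that, \emph{if $\D\ne\B$ and $\rho$ is unbounded,
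the outcome is de Sitter expansion.} Under this hypothesis $\Lambda>0$, and
$N(u_0,v_0)\ge1$ at some point of $\D$.

We first exclude the vanishing of the area elsewhere. For $u\ge u_0$,
$v\ge v_0$, equation (\ref{N}) gives $\rho\ge\rho_1+\rho_2$. In particular
$r(u_0,v_0)>r_2(v_0)$, so by concavity $\rho(u,v_0)\ge\rho_2(v_0)$ for
$u\le u_0$. Since $(\rho-\rho_2)_v=N_v\ge0$, we have $\rho\ge\rho_2$ for
$u\le u_0$, $v\ge v_0$. Similarly $\rho\ge\rho_1$ for $u\ge u_0$, $v\le v_0$.
The rest of $\D$ is the compact set $\R(u_0,v_0)$.

Now fix any rectangle $\R=\R(U,V)\subset\B$ containing an end point, and work
on $\R\cap\D$. We write $c,C$ for positive constants which may depend on $\R$
and on the solution. We have just shown that $\rho\ge c$. If a sequence on
which $r$ is bounded converges to $(\bar u,\bar v)$, then the monotone function
$N$ is bounded on $[0,\bar u)\times[0,\bar v)$, and so $(\bar u,\bar v)\in\D$
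by the continuation principle. The sets $r\le\text{constant}$ are therefore
compact, and $r\to\infty$ at every end point.

We have $m<0$ wherever $r_v\ge0$. To see this, follow the line
$v=\text{constant}$ back to the nearest zero of $r_v$, which exists because
$r_2'\le0$. At that zero $m=-\Lambda r^3/6$, and $m_u\le0$ in between.
Similarly $m<0$ wherever $r_u\ge0$. Where $r_u$ and $r_v$ are both negative,
$\ell_u$ and $\ell_v$ are bounded, since $\rho_u\ge\rho_1'$ and
$\rho_v\ge\rho_2'$. Equations (\ref{m}) and (\ref{e1}) can be written
\begin{equation}\label{ll}
\ell_u\ell_v=\Omega\Big(\frac\Lambda6+\frac m{r^3}\Big)\ ,\qquad
\ell_{uv}=\frac12\Lambda\Omega-2\ell_u\ell_v\ .
\end{equation}
In all cases, then, $\ell_u\ell_v\le\Lambda\Omega/6+C$ and
$\ell_{uv}\ge\Lambda\Omega/6-C$. Also $r_v\le C\Omega$, by (\ref{ray}) and
(\ref{front}). Integrating in $v$ we obtain $\ell_u\ge cr-C$, and the same
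holds for $\ell_v$. We can thus choose $r_0>1$ so that on the set
$\E=\{r\ge r_0\}$
\begin{equation}\label{E}
\ell_u,\ \ell_v\ge cr\ ,\qquad m<0\ ,\qquad \ell_{uv}>\ell_u\ell_v\ .
\end{equation}
From any point of $\E$ both past--directed coordinate lines remain in $\E$
until they meet the compact set $r=r_0$. The integrations below start from this
set.

Choose a constant $Z$ such that
\begin{equation}\label{Z}
p<Z\ell_u\ ,\qquad q<Z\ell_v
\end{equation}
on $r=r_0$. These inequalities then hold throughout $\E$. Otherwise there is a
point with least $r$ at which one of them, say the first, fails. On the line
$u=\text{constant}$ leading to that point
$\ell_uq\le Z\ell_u\ell_v\le Z\ell_{uv}$, and (\ref{pq}) gives $p<Z\ell_u$ at
the point, a contradiction.

From (\ref{m}), (\ref{ray}), (\ref{ll}) and (\ref{Z}) we now have, on $\E$,
\begin{equation}
0\le-m_u\le\frac{Z^2\Lambda}{24}\,r_u\ ,\qquad
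0\le-\Big(\ln\frac{r_u}{\Omega}\Big)_u=\frac{p^2}{4rr_u}
\le\frac{Z^2r_u}{4r^3}\ .
\end{equation}
The first of these gives $m=O(r)$. Hence $\ell_u\ell_v/\Omega$ tends to
$\Lambda/6$ as $r\to\infty$, and it lies between positive constants on $\E$.
The second shows that $r_u/\Omega$ lies between positive constants, and the
same is true of $r_v/\Omega$. Combining these facts,
\begin{equation}\label{rates}
c\,r^2\le\Omega,\ r_u,\ r_v\le C\,r^2\qquad\text{on }\E\ .
\end{equation}
Both partial derivatives of $1/r$ thus lie in $[-C,-c]$. The level curves of
$r$ are graphs with slopes between two negative constants, and so is their
limit as $r\to\infty$. The end points therefore form a space--like Lipschitz
curve, and every future--inextendible causal curve starting close enough to an
end point runs into this curve.

We turn to the curvature. By (\ref{Z}) and (\ref{rates}),
$|\gamma_u|\le p/r$ and $|\gamma_v|\le q/r$ are bounded. Hence $\gamma$,
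$\gamma^{-1}$, $\gamma_u$, $\gamma_v$ and $w$ are bounded. The linear equation
(\ref{e4}) then has bounded coefficients, so $A_u$, $A_v$ and $A_{uv}$ are
bounded. By (\ref{e2}) and (\ref{ll}) the function $\hat\Omega=\Omega/r^2$
satisfies
\begin{equation}
(\ln\hat\Omega)_{uv}=6m\Omega/r^3-w/2=O(1)\ ,
\end{equation}
so $\ln\hat\Omega$ has bounded first derivatives. It follows from (\ref{ray}),
(\ref{ll}) and (\ref{e3}) that $\ell_{uu},\ell_{uv}=O(r^2)$ and
$\gamma_{uv}=O(r)$. Put $z=\|\gamma_{uu}\|+\|A_{uu}\|$, using Euclidean norms,
and differentiate (\ref{e3}) and (\ref{e4}) with respect to $u$:
\begin{equation}
(\gamma_{uu})_v+\ell_v\gamma_{uu}=O(r^2+z)\ ,\qquad (A_{uu})_v=O(r+z)\ .
\end{equation}
Since $\ell_v>0$ and $\int r^2dv\le Cr$, Gronwall's inequality gives $z=O(r)$.
In the same way $\gamma_{vv}=O(r)$.

The conformally related metric $-2\hat\Omega\,du\,dv+\gamma_{ij}dx^idx^j$ is
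bounded, together with its inverse and its first derivatives. The only second
derivative of $\hat\Omega$ in its Riemann tensor is the mixed one, so that
tensor is $O(r)$. The Weyl tensor $C^a{}_{bcd}$ is conformally invariant. On an
orthonormal tetrad for (\ref{ds}) with time--like member along
$\partial_u+\partial_v$ we therefore have $C_{abcd}=O(r^{-1})$, while
$F_{ab}=O(r^{-2})$. Thus on this tetrad
\begin{equation}
R_{abcd}=\frac{\Lambda}{3}\,(g_{ac}g_{bd}-g_{ad}g_{bc})+O(r^{-1})\ .
\end{equation}

Finally consider a causal geodesic approaching an end point. Let $\kappa$ be
the column vector of its conserved transverse momenta, and let $\epsilon=1$ or
$0$ according as it is time--like or null. With
$n=\epsilon+\kappa^T\gamma^{-1}\kappa/\rho$ the geodesic equations are
\begin{equation}
2\Omega\dot u\dot v=n\ ,\qquad
\Omega\ddot u+\Omega_u\dot u^2=\tfrac12n_v\ ,\qquad
\Omega\ddot v+\Omega_v\dot v^2=\tfrac12n_u\ .
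\end{equation}
For large $r$ we have $n_u\le(n-\epsilon)(|\gamma_u|-2\ell_u)\le0$, and
similarly $n_v\le0$. Also $r_{uv}\le\Lambda\Omega r/2$ on $\E$. Using
(\ref{ray}),
\begin{equation}
\ddot r=-\frac{p^2\dot u^2+q^2\dot v^2}{4r}+2r_{uv}\dot u\dot v
+\frac{r_un_v+r_vn_u}{2\Omega}\le\frac12\Lambda n\,r\le Cr\ .
\end{equation}
Hence $r$ cannot become infinite at a finite value of the affine parameter, and
the geodesic is future complete. This finishes the proof of (II) and (IV).

\section{Collision of Arbitrary Light--Like Signals}

To complete (I) we attach the incoming waves by the substitution of \cite{KP}.
Let $\vartheta$ be the Heaviside step function, and evaluate
$\Omega,r,\gamma,A$ in (\ref{ds}) at $u_+=u\vartheta(u)$ and
$v_+=v\vartheta(v)$. The resulting metric and potential are continuous and
piecewise smooth. They describe the first wave for $v<0$, the second wave for
$u<0$, and Minkowskian space--time where these regions overlap.

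Apart from the terms containing $\Lambda$, each term of (\ref{e1})--(\ref{e4})
is a mixed derivative or contains one $u$--derivative and one $v$--derivative.
Each acquires the factor $\vartheta(u)\vartheta(v)$, so these equations hold
everywhere with $\Lambda$ replaced by $\Lambda\vartheta(u)\vartheta(v)$. In
particular there are no electric surface currents. Delta functions enter the
field equations only through $\rho_{uu}$ and $\rho_{vv}$. From (\ref{C}) and
(\ref{front}) we obtain
\begin{equation}
R_{ab}=\Lambda\,\vartheta(u)\vartheta(v)\,g_{ab}+2E_{ab}+S_{ab}\ ,
\end{equation}
with
\begin{equation}\label{shell}
S_{ab}\,dx^adx^b=-\Lambda\left\{\frac{I_2(v_+)}{\rho_2(v_+)}\,\delta(u)\,du^2
+\frac{I_1(u_+)}{\rho_1(u_+)}\,\delta(v)\,dv^2\right\}\ .
\end{equation}
Here $S_{ab}/8\pi$ is the stress--energy tensor of two light--like shells which
are created at the collision. This proves (I). The choices
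$\rho_1=\cos(\sqrt2\,au)$ and $\rho_1=1-k^2u^2$ reproduce the shells of
\cite{BH13} and \cite{BH15}, where the Ricci tensor has the opposite sign. The
jumps of $\gamma_v$ across $v=0$ and of $\gamma_u$ across $u=0$ are the
amplitudes of accompanying impulsive gravitational waves.

We can now identify what is special about the solution of \cite{BH13}. Take its
first signal,
\begin{equation}
\rho_1=\cos(\sqrt2\,au)\ ,\quad
\gamma_1=\operatorname{diag}(\rho_1,\rho_1^{-1})\ ,\quad
A_1=\big(\sin(\sqrt2\,au)/\sqrt2,\ 0\big)^T .
\end{equation}
For the second signal replace $au$ by $-bv$ and rotate the transverse plane
through any angle $\theta$. Leave $\Lambda$ arbitrary. On $v=0$, approached
from $v>0$, regard the vector $\gamma^{-1/2}A_v$ as a complex number $h$, and
the first column of the trace--free matrix
$r\gamma^{-1/2}\gamma_v\gamma^{-1/2}$ as a complex number $\sigma$. Using
(\ref{front}), equations (\ref{e4}) and (\ref{e3}) become
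\begin{equation}
h'=\tfrac12a\sigma\ ,\qquad
\sigma'=\tfrac12\Lambda\,r_1\tan^2(\sqrt2\,au)-2ah\ ,
\end{equation}
with $h(0)=-be^{i\theta}$ and $\sigma(0)=0$. Since
$r_1''+a^2r_1=-\frac12a^2r_1\tan^2(\sqrt2\,au)$, the amplitude $\Phi=-h/r_1$ of
the transmitted electromagnetic shock wave is
\begin{equation}
\Phi=\frac{\Lambda}{2a}+\Big(be^{i\theta}-\frac{\Lambda}{2a}\Big)
\frac{\cos au}{\sqrt{\cos(\sqrt2\,au)}}\ .
\end{equation}
It remains bounded as $u\to u_*=\pi/(2\sqrt2\,|a|)$ if and only if
$\Lambda=2ab\,e^{i\theta}$. As $\theta=\pi$ merely reverses the sign of $b$,
this singles out the aligned polarizations and the value $\Lambda=2ab$ of
\cite{BH13}. For these signals $\lambda=\pi^2\Lambda/(8|ab|)$. At every
relative polarization, therefore, they collapse if $\Lambda\le0.008\,|ab|$ and
undergo de Sitter expansion if $\Lambda\ge811\,|ab|$.

The solutions of \cite{BH13} and \cite{BH15} with $\Lambda>0$ have
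$\lambda=\pi^2/4$ and $\lambda=6$ respectively, and both have $\D=\B$. All
three outcomes in (II) therefore occur. It also follows that the best constant
in (III) lies between $10^{-2}$ and $\pi^2/4$, and the best constant in (IV)
lies between $6$ and $10^3$. We have not determined these constants. Nor have
we examined the edges $u=u_*$ and $v=v_*$, or whether the curvature diverges
where the area collapses. The solution of \cite{BH13} with $\Lambda<0$ shows
that it need not diverge.

Physically, (I) means that the field equations allow any pair of incoming waves
to be followed by any cosmological constant. A particular value must be
selected by a further condition, such as the boundedness of $\Phi$, or by a
model of the transition between the two vacua. The vacuum energy is drawn from
the shells (\ref{shell}), which have negative energy density whenever
$\Lambda>0$. This was observed for impulsive waves in \cite{BH15}, and it
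cannot be avoided by any choice of profiles or polarizations. Such shells
defocus the rays which cross them, while the waves focus those rays, and
$\lambda$ measures the balance between the two effects. When $\lambda$ is small
the collapse familiar from $\Lambda=0$ survives. When it is large the collision
leaves behind an expanding region in which the gravitational and
electromagnetic radiation decays and only the cosmological constant remains.

\end{document}
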